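\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\ddg}{\operatorname{ddg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Tropical Second Main Theorem by Convexity]{A Convexity Proof of the Second Main Theorem for Tropical Holomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tropical Cartan second main theorem, due to Korhonen and Tohge, bounds the characteristic function of a tropical holomorphic curve by counting functions, with a tropical Casoratian in the role of the Wronskian. This paper gives a short, self-contained proof of the theorem, with the original error term and exceptional set. The lemma on the logarithmic derivative is replaced by a convexity inequality for the Casoratian which holds at every radius. The resulting growth-free estimate is shown to be sharp in the one-dimensional case.
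\end{abstract}

\maketitle

\section{Introduction}

Value distribution theory of continuous piecewise linear functions goes back to Halburd and Southall \cite{HS}, who found tropical counterparts of the Nevanlinna functions, of Jensen's formula and of the lemma on the logarithmic derivative. Laine and Tohge \cite{LT} carried this lemma over to functions of hyper-order less than one and deduced a second main theorem. Korhonen and Tohge \cite{KT} then obtained a tropical form of Cartan's theorem \cite{Ca} for curves in $\TP^n$, whose ramification term counts the roots of a tropical Casoratian. Their proof expresses the Casoratian through shifted quotients, estimates these by the lemma on the logarithmic derivative, compares the Nevanlinna characteristics of the quotients with the Cartan characteristic of the curve, and removes the shifts by a growth lemma from \cite{HKT}. Cao and Zheng \cite{CZ} extended the theorem to hypersurfaces and to curves with $\log T_g(r)=o(r)$, with the error term $o(T_g(r))$.

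More direct arguments are known for statements which do not contain the Casoratian. Halonen, Korhonen and Filipuk \cite{HKF} proved a second main theorem with no growth condition. Wang and Cao \cite{WC} and Huang and Cao \cite{HC} did so for hyperplanes and hypersurfaces in general position. To return from such a statement to the Casoratian, one has to compare its roots with those of its entries. Korhonen and Tan \cite[Section~6]{KTan} make this comparison under a growth assumption, by means of a pointwise form of the lemma on the logarithmic derivative. Wang and Cao \cite[Section~4]{WC} make it with the error term $o(T_g(r))$, and use it to recover their Casoratian inequality from their growth-free one. These two papers are the closest to the present one, and we follow the same two-step scheme.

The aim of this paper is to show that the comparison needs no form of the lemma on the logarithmic derivative. The increments of a convex function are monotone, and this alone gives
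\[
N\bigl(r,1_\circ\oslash C_\circ(f_0,\ldots,f_n)\bigr)\leq\sum_{k=0}^n N\bigl(r+n|c|,1_\circ\oslash f_k\bigr)
\]
for all tropical entire functions $f_0,\ldots,f_n$ and all $r\geq0$, where $c$ is the step of the Casoratian. The main theorem of \cite{KT}, restated as Theorem~\ref{main} below, is thereby reduced to estimating $S(r+n|c|)-S(r)$ for a single non-decreasing function $S$, which takes one telescoping integral. The proof involves neither proximity functions nor Nevanlinna characteristics, and everything it uses, including Jensen's formula and the growth lemma, is proved here.

\section{Tropical linear combinations}

The notation is that of \cite{KT}. Thus $a\oplus b=\max\{a,b\}$, $a\odot b=a+b$, $a\oslash b=a-b$ and $1_\circ=0$, so that $1_\circ\oslash h=-h$. Computations will be written in ordinary arithmetic. A function $\R\to\R$ is \textit{tropical meromorphic} if it is continuous and piecewise linear with finitely many corners in each bounded interval, and \textit{tropical entire} if it is also convex. Finite sums, finite maxima and translates of tropical entire functions are tropical entire.

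\begin{definition}
A \textit{tropical linear combination} of tropical entire functions $g_0,\ldots,g_n$ is a function
\begin{equation}\label{comb}
f=\bigoplus_{j=0}^n a_j\odot g_j=\max_{0\leq j\leq n}\{a_j+g_j\},
\end{equation}
where $a_j\in\R\cup\{-\infty\}$ and at least one $a_j$ is real. The $g_j$ are \textit{linearly independent in the Gondran--Minoux sense} if no function is a combination both of $\{g_i\}_{i\in I}$ and of $\{g_i\}_{i\in I'}$ with $I\cap I'=\emptyset$. A combination is \textit{complete} if in each of its representations \eqref{comb} all $n+1$ coefficients are real. The \textit{degree of degeneracy} $\ddg$ of a list of combinations is the number of its members that are not complete.
\end{definition}

\section{Tropical meromorphic functions}

For a tropical meromorphic function $h$ put $\omega_h(x)=h'(x+0)-h'(x-0)$. The point $x$ is a \textit{root} if $\omega_h(x)>0$ and a \textit{pole} if $\omega_h(x)<0$, with multiplicity $|\omega_h(x)|$. The poles are counted by
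\[
N(r,h)=\frac12\int_0^r\sum_{|x|\leq t,\ \omega_h(x)<0}|\omega_h(x)|\,dt,
\]
and the roots by $N(r,1_\circ\oslash h)$. We have $h'(t)-h'(-t)=\sum_{|x|\leq t}\omega_h(x)$ for all $t>0$ outside a discrete set. Integration over $[0,r]$ gives the tropical Jensen formula of \cite{HS,LT}:
\begin{equation}\label{jensen}
J_h(r):=\frac{h(r)+h(-r)}{2}-h(0)=N(r,1_\circ\oslash h)-N(r,h).
\end{equation}
The quantity $J_h$ is linear in $h$. If $h$ is tropical entire, then $J_h(r)=N(r,1_\circ\oslash h)$ is continuous, non-negative and non-decreasing for $r\geq0$.

The next lemma is a form of the growth lemma of Halburd, Korhonen and Tohge \cite{HKT}. We prove it by the standard device of averaging and applying Chebyshev's inequality.

\begin{lemma}\label{growth}
Let $s,\sigma,\tau>0$ with $\sigma+\tau<1$. If $S:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, and $\log(1+S(r))=O(r^\sigma)$ as $r\to\infty$, then
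\[
S(r+s)-S(r)\leq 2\,\frac{1+S(r)}{r^{\tau}}
\]
for all $r\geq1$ outside a set $E$ of finite logarithmic measure $\int_E dr/r$.
\end{lemma}

\begin{proof}
Put $u=\log(1+S)$ and $E=\{r\geq1:u(r+s)-u(r)>r^{-\tau}\}$. Since $u$ is non-negative and non-decreasing, for $R\geq1$ we have
\[
\frac{|E\cap[R,2R]|}{(2R)^{\tau}}
\leq\int_R^{2R}\bigl(u(r+s)-u(r)\bigr)\,dr
=\int_{2R}^{2R+s}u-\int_R^{R+s}u=O(R^\sigma).
\]
So $E\cap[R,2R]$ has logarithmic measure $O(R^{\sigma+\tau-1})$, which is summable over $R=1,2,4,\ldots$. For $r\geq1$ outside $E$,
\[
\frac{S(r+s)-S(r)}{1+S(r)}=e^{u(r+s)-u(r)}-1\leq 2r^{-\tau},
\]
because $e^t-1\leq2t$ on $[0,1]$.
\end{proof}

\section{Tropical holomorphic curves}

Let $n\geq1$. Tropical entire functions $g_0,\ldots,g_n$ with no root common to all of them form a \textit{reduced representation} of a \textit{tropical holomorphic curve} $g=[g_0:\cdots:g_n]:\R\to\TP^n$. With $F=\max\{g_0,\ldots,g_n\}$, the \textit{Cartan characteristic} and the \textit{hyper-order} of $g$ are
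\[
T_g(r)=J_F(r)\qquad\text{and}\qquad\varsigma=\limsup_{r\to\infty}\frac{\log\log T_g(r)}{\log r}.
\]
The two inequalities behind part (i) of the following lemma already occur in \cite{KT}; see also \cite{HKF} and \cite[Theorem~1.11]{WC}. Part (ii) serves to absorb constants.

\begin{lemma}\label{curve}
Let $g_0,\ldots,g_n$ be linearly independent in the Gondran--Minoux sense.
\begin{enumerate}
\item[(i)] Every tropical linear combination $f$ of the $g_j$ satisfies $0\leq J_f(r)\leq T_g(r)+O(1)$. If $f$ is complete, then $J_f(r)=T_g(r)+O(1)$.
\item[(ii)] There is $\kappa>0$ such that $T_g(r)\geq\kappa r$ for all large $r$. In particular $\varsigma\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ in \eqref{comb} is tropical entire, and
\begin{equation}\label{sandwich}
F+\min_j a_j\leq f\leq F+\max_j a_j,
\end{equation}
where $\min_j a_j$ is finite if $f$ is complete. This proves (i).

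If $F$ were affine, every $g_j-F$ would be convex and bounded above on $\R$, hence constant. Then $g_0=a\odot g_1$ for some $a\in\R$, contrary to independence. So $F$ has a root $x_0$, and \eqref{jensen} gives $T_g(r)\geq\frac12\omega_F(x_0)(r-|x_0|)$.
\end{proof}

\section{Roots of the tropical Casoratian}

Fix a step $c\in\R\setminus\{0\}$ and put $s=n|c|$. The \textit{tropical Casoratian} of tropical entire functions $f_0,\ldots,f_n$ is the tropical entire function
\[
C=C_\circ(f_0,\ldots,f_n)=\max_\pi C_\pi,\qquad C_\pi(x)=\sum_{k=0}^n f_k\bigl(x+\pi(k)c\bigr),
\]
where $\pi$ runs through the permutations of $\{0,\ldots,n\}$. We compare $C$ with the tropical product $P=f_0+\cdots+f_n$, whose roots are counted by
\begin{equation}\label{S}
S(r):=J_P(r)=\sum_{k=0}^n N(r,1_\circ\oslash f_k).
\end{equation}
The following inequality is the key step of the paper.

\begin{lemma}\label{casorati}
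For all $r\geq0$ we have $J_C(r)\leq S(r+s)$.
\end{lemma}

\begin{proof}
By convexity, $f_k(t+r)-f_k(t)$ is non-decreasing in $t$, and $f_k(t-r)-f_k(t)$ is non-increasing in $t$. Every shift $t=\pi(k)c$ lies in $[-s,s]$, so summing over $k$ gives
\begin{align*}
C_\pi(r)&\leq C_\pi(0)+P(s+r)-P(s),\\
C_\pi(-r)&\leq C_\pi(0)+P(-s-r)-P(-s).
\end{align*}
Take the maximum over $\pi$ in each line, and then the mean of the two lines. The result is $J_C(r)\leq S(r+s)-S(s)$, and $S(s)\geq0$.
\end{proof}

\begin{remark}
For any $x\leq y$ the same argument gives
\[
P(y-s)-P(x-s)\leq C(y)-C(x)\leq P(y+s)-P(x+s).
\]
The right derivatives therefore satisfy $P'(x-s)\leq C'(x)\leq P'(x+s)$. Letting $x\to\pm\infty$, we see that the roots of $C$ and the roots of $f_0,\ldots,f_n$ have the same total multiplicity. This equality was noticed in examples in \cite[Section~6]{KT}, and the question raised there was taken up in \cite[Section~6]{KTan}.
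\end{remark}

\section{Tropical Cartan second main theorem}

Throughout this section $q>n\geq1$, and $g$ is a tropical holomorphic curve with a reduced representation $(g_0,\ldots,g_n)$ that is linearly independent in the Gondran--Minoux sense. We are given tropical linear combinations
\[
f_k=\bigoplus_{j=0}^n a_{jk}\odot g_j,\qquad 0\leq k\leq q,
\]
and we set
\[
\lambda=\ddg(f_{n+1},\ldots,f_q),\qquad
L=(f_0\odot\cdots\odot f_q)\oslash C_\circ(f_0,\ldots,f_n).
\]
The symbols $C$, $s$ and $S$ keep their meaning from the previous section. We begin with an estimate for curves of arbitrary growth.

\begin{theorem}\label{free}
For all $r\geq0$,
\begin{equation}\label{freeineq}
(q-n-\lambda)T_g(r)\leq N(r,1_\circ\oslash L)-N(r,L)+S(r+s)-S(r)+O(1).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{jensen} and linearity,
\[
N(r,1_\circ\oslash L)-N(r,L)=J_L(r)=\sum_{\nu=n+1}^q J_{f_\nu}(r)+S(r)-J_C(r).
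\]
Exactly $q-n-\lambda$ of the $f_\nu$ in the sum are complete, so the sum is at least $(q-n-\lambda)T_g(r)+O(1)$ by Lemma~\ref{curve}(i). Finally, $J_C(r)\leq S(r+s)$ by Lemma~\ref{casorati}.
\end{proof}

When the hyper-order is less than one, the increment of $S$ is small, and we obtain the main theorem of \cite{KT}.

\begin{theorem}[{Korhonen and Tohge \cite[Theorem~6.3]{KT}}]\label{main}
If $g$ has hyper-order $\varsigma<1$, and $\varepsilon>0$, then
\begin{equation}\label{mainineq}
(q-n-\lambda)T_g(r)\leq N(r,1_\circ\oslash L)-N(r,L)+o\left(\frac{T_g(r)}{r^{1-\varsigma-\varepsilon}}\right)
\end{equation}
as $r\to\infty$ outside a set of finite logarithmic measure.
\end{theorem}

\begin{proof}
Decreasing $\varepsilon$ strengthens the assertion, so let $\varepsilon<1-\varsigma$. Put $\sigma=\varsigma+\varepsilon/3$ and $\tau=1-\varsigma-\varepsilon/2$. These numbers are positive and $\sigma+\tau<1$. Lemma~\ref{curve} gives $1+S(r)=O(T_g(r))$, and hence $\log(1+S(r))=O(r^\sigma)$. By Lemma~\ref{growth},
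\[
S(r+s)-S(r)=O\bigl(T_g(r)/r^{\tau}\bigr)
\]
outside a set of finite logarithmic measure. By Lemma~\ref{curve}(ii), the term $O(1)$ in \eqref{freeineq} is $O(T_g(r)/r^\tau)$ as well. Since $\tau>1-\varsigma-\varepsilon$, inequality \eqref{mainineq} follows from \eqref{freeineq}.
\end{proof}

This completes the proof of the main theorem. The rest of the paper consists of complements.

\begin{remark}
The telescoping integral also handles the weaker condition $\log T_g(r)=o(r)$ of \cite{CZ}. In that case put $u=\log(1+S)$ and
\[
\eta(R)=\sup_{t\geq R}\frac{1+s\,u(t+s)}{t},
\]
which is non-increasing and tends to $0$. Since $\int_0^R(u(r+s)-u(r))\,dr\leq R\,\eta(R)$, the set where $u(r+s)-u(r)>\sqrt{\eta(r)}$ meets $[1,R]$ in measure at most $R\sqrt{\eta(R)}$. So \eqref{mainineq} holds with the error term $o(T_g(r))$ outside a set of density zero.
\end{remark}

In \cite{KT}, Theorem~\ref{main} is deduced from a preliminary inequality with explicit constants and proximity functions $m(r,h)=\frac12(h^+(r)+h^+(-r))$, where $h^+=\max\{h,0\}$. We have not needed that inequality. To cover both forms of the theorem we include it, with a condensed version of the original computation. Take $c=1$, write $w_j=f_j-f_0$, and put
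\begin{gather*}
\tilde L(x)=L(x)+\sum_{j=1}^n\bigl(f_j(x+j)-f_j(x)\bigr),\\
M(r)=\sum_{j=1}^q\sum_{k,l=0}^n m\bigl(r,w_j(x+k)-w_j(x+l)\bigr).
\end{gather*}
For $\nu>n$ let $b_\nu=\min_j a_{j\nu}$ if all the $a_{j\nu}$ are real, and $b_\nu=f_\nu(0)$ otherwise.

\begin{theorem}[{\cite[Theorem~6.2]{KT}}]\label{explicit}
Whenever $T_g(r)+F(0)\geq0$, and in particular for all large $r$,
\[
(q-n-\lambda)\bigl(T_g(r)+F(0)\bigr)\leq N(r,1_\circ\oslash\tilde L)-N(r,\tilde L)+M(r)+\tilde L(0)-\sum_{\nu=n+1}^q b_\nu.
\]
\end{theorem}

The statement in \cite{KT} does not specify the range of $r$; the proof there is for sufficiently large $r$.

\begin{proof}
Since $\sum_{j=0}^n f_0(x+\pi(j))$ does not depend on $\pi$,
\[
\sum_{\nu=n+1}^q f_\nu(x)=\tilde L(x)+\max_\pi\sum_{j=1}^n\bigl(w_j(x+\pi(j))-w_j(x+j)\bigr).
\]
Take the mean over $x=\pm r$. The mean of the right side is at most $J_{\tilde L}(r)+\tilde L(0)+M(r)$. If all coefficients of $f_\nu$ are real, as happens for at least $q-n-\lambda$ indices, then the mean of $f_\nu$ is at least $b_\nu+T_g(r)+F(0)$ by \eqref{sandwich}. Otherwise it is at least $b_\nu$, because $J_{f_\nu}\geq0$. Now apply \eqref{jensen} to $\tilde L$.
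\end{proof}

\section{Sharpness in the one-dimensional case}

Nothing is lost in passing through Theorem~\ref{free}: it is an equality for a large family of curves in $\TP^1$.

\begin{example}
Let $n=1$, $q=2$ and $c=1$, and let $h$ be any non-constant tropical entire function with $h=-1$ on $(-\infty,1]$. By convexity, $h$ is non-decreasing and unbounded. Take
\[
g_0=f_0=0,\qquad g_1=f_1=h,\qquad f_2=\max\{0,h\}.
\]
Neither $f_2$ nor $f_2-h$ is constant, so $f_2$ is complete and $\lambda=0$. Here $C(x)=h(x+1)$ and $S(r)=\frac12(h(r)+1)$, whence $J_C(r)=S(r+1)$. Since $f_2=F$, we obtain
\[
T_g(r)=N(r,1_\circ\oslash L)-N(r,L)+S(r+1)-S(r)\qquad(r\geq0).
\]
Thus equality holds both in Lemma~\ref{casorati} and in Theorem~\ref{free}.

In particular, let $h$ interpolate the values $h(k)=2^k-3$, $k=1,2,\ldots$, linearly. For large $r$ we have $T_g(r)=\frac12h(r)$ and $S(r+1)-S(r)=T_g(r)+\frac32$. So $g$ has hyper-order one, while
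\[
N(r,1_\circ\oslash L)-N(r,L)=-\tfrac32.
\]
Hence at hyper-order one there is no estimate of the form \eqref{mainineq} with an error term $o(T_g(r))$. This special case is a variant of \cite[Example~1.8]{WC}.
\end{example}

\begin{thebibliography}{99}

\bibitem{CZ}
T.~Cao and J.~Zheng, \emph{Second main theorem with tropical hypersurfaces and defect relation}, arXiv:1806.04294.

\bibitem{Ca}
H.~Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

\bibitem{HKT}
R.~Halburd, R.~Korhonen and K.~Tohge, \emph{Holomorphic curves with shift-invariant hyperplane preimages}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4267--4298.

\bibitem{HS}
R.~G. Halburd and N.~J. Southall, \emph{Tropical Nevanlinna theory and ultradiscrete equations}, Int. Math. Res. Not. IMRN (2009), 887--911.

\bibitem{HKF}
J.~Halonen, R.~Korhonen and G.~Filipuk, \emph{Tropical second main theorem and the Nevanlinna inverse problem}, arXiv:2305.13939.

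\bibitem{HC}
B.~Huang and T.~Cao, \emph{A tropical second main theorem for hypersurfaces without nondegeneracy}, arXiv:2612.06795.

\bibitem{KTan}
R.~Korhonen and C.~Tan, \emph{$n$-th tropical Nevanlinna theory}, arXiv:2602.03500.

\bibitem{KT}
R.~Korhonen and K.~Tohge, \emph{Second main theorem in the tropical projective space}, Adv. Math. \textbf{298} (2016), 693--725. Theorem numbers refer to arXiv:1401.5584.

\bibitem{LT}
I.~Laine and K.~Tohge, \emph{Tropical Nevanlinna theory and second main theorem}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 883--922.

\bibitem{WC}
Y.~Wang and T.~Cao, \emph{Tropical Cartan's second main theorem for hyperplanes in general position}, arXiv:2605.23687.

\end{thebibliography}

\end{document}
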